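# Minimax Bayes estimation with global-local shrinkage priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle whether a global-local shrinkage prior can give a Bayes estimator of a normal mean that is never worse than the maximum likelihood estimator. The horseshoe cannot. Every local prior with an unbounded spike at the origin fails in every dimension, whatever the prior on the global scale, and its maximum risk exceeds the minimax value by a fixed proportion. Regularly varying tails, on the other hand, are compatible with minimaxity. With Pareto local scales and a half-Cauchy global scale, the posterior mean is admissible and strictly dominates the maximum likelihood estimator in all sufficiently high dimensions. The same estimator attains the minimax risk over sparse vectors, including the constant, without knowledge of the sparsity.

## 1 Introduction

### 1.1 Minimax shrinkage in multi-parameter problems

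James and Stein (1961) showed that shrinkage can be had for free. If $y\sim N(\theta,I_p)$ with $p\ge3$, their estimator has quadratic risk below the minimax value $p$ at every $\theta$. Strawderman (1971) obtained the same guarantee from a proper prior when $p\ge5$. Polson and Scott (2012) gave numerical evidence that a half-Cauchy prior on a single global scale also provides it, and Maruyama and Matsuda (2024) supplied a proof.

All these rules shrink every coordinate by the same factor. One very large mean therefore removes the whole gain, even when the other $p-1$ means are zero. Global-local priors such as the horseshoe (Carvalho et al., 2010) repair this defect, and their risk on sparse vectors is well understood (van der Pas et al., 2014, 2017; Ghosh and Chakrabarti, 2017; Song, 2020). A default prior, however, will also be used when $\theta$ is not sparse. As far as we know, it has been open whether the horseshoe, or any global-local prior with non-degenerate local scales, keeps the guarantee of James and Stein.

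The closest earlier work leaves this class of priors. Efron and Morris (1972) and Stein (1981) limit the influence of large coordinates by truncation. Zhou and Hwang (2005) construct minimax thresholding rules. None of these is a Bayes rule. George (1986) mixes improper superharmonic priors centred at several targets, and Bhagwat et al. (2026) obtain proper Bayes estimators of that multiple shrinkage type. Angers and Berger (1991) use independent heavy-tailed priors for exchangeable means, with robustness as their aim.

Our starting point is the idea of Bhadra et al. (2016) that the default character of a prior should be judged by regular variation, which survives normal scale mixing and nonlinear transformation. They applied it to low-dimensional functions of $\theta$, and attributed the success of the horseshoe to its regularly varying tails together with its spike at zero. We apply it to the risk function, where these two features turn out to have opposite roles. The spike always destroys minimaxity. An exact power law with no spike gives minimaxity and optimal sparse recovery together.

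### 1.2 Global-local shrinkage

We consider the priors
$$
(\theta_i\mid\lambda_i,\tau)\sim N(0,\tau^2\lambda_i^2),\qquad \lambda_i\sim F,\qquad \tau\sim H, \tag{1}
$$
where $F$ and $H$ are probability laws on $(0,\infty)$, the scales are independent, and the $\theta_i$ are independent given the scales. Let $g$ be the density of $\theta_i/\tau$. Write $\hat\theta=E(\theta\mid y)$ and $R(\theta)=E_\theta\|\hat\theta-\theta\|^2$. The estimator is minimax if $R(\theta)\le p$ for all $\theta$.

The horseshoe takes both $F$ and $H$ to be the half-Cauchy law $C^+(0,1)$. The prior we propose is
$$
P(\lambda_i>t)=1/t\quad(t\ge1),\qquad \tau\sim C^+(0,\eta), \tag{2}
$$
with default value $\eta=1$. Then $\theta_i/\tau$ is a normal variable divided by a uniform one, which is the slash distribution of Rogers and Tukey (1972). We call (2) the *slash prior*. It has the same tail index as the horseshoe, but $g$ is bounded.

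## 2 Regular variation and minimaxity

### 2.1 Stein's identity and Bayes' rule

Let $\phi_v$ be the $N(0,v)$ density, let $\phi=\phi_1$, and put
$$
m_\tau(y_i)=E\,\phi_{1+\tau^2\lambda^2}(y_i),\qquad m(y)=\int\prod_{i=1}^p m_\tau(y_i)\,H(d\tau).
$$
For a positive function $f$ of any number of variables, define
$$
\mathcal Df=2\Delta f/f-\|\nabla f\|^2/f^2=4\Delta\sqrt f/\sqrt f .
$$
With $\kappa_i=1/(1+\tau^2\lambda_i^2)$ we have $\partial_i\log m=-y_iE(\kappa_i\mid y)$ and $|\mathcal Dm|\le2p+2\|y\|^2$. The identity of Stein (1981) therefore applies, and
$$
\hat\theta=y+\nabla\log m(y),\qquad R(\theta)=p+E_\theta\,\mathcal Dm(y). \tag{3}
$$
Differentiation under the integral over $\tau$ gives
$$
\mathcal Dm(y)=\sum_{i=1}^pE\{\mathcal Dm_\tau(y_i)\mid y\}+\sum_{i=1}^p\operatorname{var}\{\partial_{y_i}\log m_\tau(y_i)\mid y\}. \tag{4}
$$
The second sum is the price of learning $\tau$. A proper prior never has a superharmonic marginal (Fourdrinier et al., 1998), so the simplest sufficient condition for minimaxity is unavailable, and we work with (4) directly.

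### 2.2 The spike at the origin

Since $g(0)=\phi(0)E(1/\lambda)$, the local prior is unbounded exactly when $E(1/\lambda)=\infty$.

**Theorem 2.1.** *Suppose $E(1/\lambda)=\infty$, and let $H$ be arbitrary. There is $c=c(F,H)>0$ such that*
$$
\sup_\theta R(\theta)\ge(1+c)\,p\qquad\text{for every }p\ge1 .
$$

Because $H$ is arbitrary, minimaxity cannot be restored by truncating the prior on $\tau$ or by letting it depend on $p$. The reason is that a minimax rule needs a marginal that is flat on every large scale, whereas a spike builds a ridge along each coordinate hyperplane.

### 2.3 Regular variation and the risk at infinity

The half-Cauchy tail makes $m$ regularly varying on $\mathbb R^p$. Its homogeneous limit decides the sign of $R-p$ far from the origin.

**Theorem 2.2.** *Let $\tau\sim C^+(0,1)$, and suppose $E\lambda^\gamma<\infty$ for some $\gamma>1/p$. Put $m_\infty(\theta)=\int_0^\infty\tau^{-p-2}\prod_i g(\theta_i/\tau)\,d\tau$. If $\theta$ has no zero coordinate, then*
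$$
T^2\{R(T\theta)-p\}\to\mathcal Dm_\infty(\theta)\qquad(T\to\infty).
$$
*In particular, $\hat\theta$ can be minimax only if*
$$
\int_0^\infty r^{p+2}g(r)^p\,\mathcal Dg(r)\,dr\le0. \tag{5}
$$

## 3 Examples of local priors

### 3.1 Example 1: the horseshoe and its relatives

Theorem 2.1 covers the horseshoe and the horseshoe+. It also covers gamma and inverted beta priors on $\lambda^2$ whose shape parameter at the origin is at most $1/2$. None of these is minimax in any dimension.

### 3.2 Example 2: the Laplace prior

Here $\mathcal Dg$ is a positive constant on $(0,\infty)$. Hence (5) fails for every $p$.

### 3.3 Example 3: Student priors

Let $g$ have $\nu>1/p$ degrees of freedom, and put $q=r^2/(\nu+r^2)$. Then $r^2\mathcal Dg(r)=(\nu+1)q\{(\nu+5)q-2\}$. Under the weight $r^pg(r)^p\,dr$, the variable $q$ has a beta law with parameters $(p+1)/2$ and $(p\nu-1)/2$. The integral in (5) therefore has the sign of
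$$
p(3-\nu)+3\nu+11 .
$$
So minimaxity fails whenever $\nu\le3$, and in particular for the Cauchy prior. Removing the spike is not enough.

### 3.4 Example 4: the slash prior

Here $g(r)\propto(1-e^{-h})/h$ with $h=r^2/2$. A calculation gives
$$
h(e^h-1)^2\{\mathcal Dg(r)+1+rg'(r)/g(r)\}=(4-h)e^{2h}-(8+2h^2)e^h+4+h .
$$
The Taylor coefficients on the right vanish up to order five and are negative afterwards. Thus $\mathcal Dg$ lies below $-1-rg'/g$, which is the score for the logarithm of the scale. Learning $\tau$ makes the total score nearly zero, so the first sum in (4) should be negative. Theorem 4.1 makes this exact at every scale.

## 4 Results

### 4.1 Dominance of the maximum likelihood estimator

**Theorem 4.1.** *For the slash prior there are $c>0$ and $p_0$, uniform for $\eta$ in compact subsets of $(0,\infty)$, such that for $p\ge p_0$ and every $y$,*
$$
\mathcal Dm(y)\le-c\,p\,E\{(1+\tau^2)^{-1}\mid y\}.
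$$
*Hence $R(\theta)<p$ for every $\theta$, and $\hat\theta$ is proper Bayes, admissible and minimax.*

The proof integrates by parts in the mixing variable, as Strawderman (1971) and Fourdrinier et al. (1998) do for spherical priors. It needs two new facts. The inequality of Example 4 survives convolution with the noise, and the posterior of $\sinh^{-1}\tau$ is log-concave for every data set.

**Corollary 4.1.** *Fix $\tilde v>0$. For all large $p$, the predictive density of an independent $\tilde y\sim N(\theta,\tilde vI_p)$ under the slash prior is minimax for Kullback–Leibler loss.*

### 4.2 Sparse means

**Theorem 4.2.** *Take the slash prior with $\eta=1$. For each $\delta>0$ there is $C_\delta$ such that the following hold for all $1\le s\le p$.*

*(i) For every $y$ and every set $S$ of $s$ coordinates,*
$$
\sum_{i\in S}(\hat\theta_i-y_i)^2\le(2+\delta)\,s\log(p/s)+C_\delta s .
$$

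*(ii) If $\theta$ has at most $s$ non-zero coordinates, then*
$$
R(\theta)\le(2+\delta)\,s\log(p/s)+C_\delta s .
$$

The minimax risk over such vectors is asymptotic to $2s\log(p/s)$ when $s\to\infty$ and $s/p\to0$ (Donoho et al., 1992). So nothing is lost to first order by giving up the spike. Part (i) with $s=1$ shows that no observation is ever moved by much more than $(2\log p)^{1/2}$. The proof controls the threshold through the score of the global parameter, an idea used by Johnstone and Silverman (2004) and van der Pas et al. (2017).

All proofs are in the Supplementary Material.

## 5 Discussion

A small global scale already supplies the concentration near zero that sparse problems require, and the data can switch it off. A spike in the local prior remains however large $\tau$ becomes, and this is what the horseshoe pays for on dense signals. The slash prior keeps the regularly varying tails and leaves the concentration to $\tau$.

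Three matters are not resolved here. We have not computed $p_0$, and the value our proof would give is large. The error variance is taken as known. Finally, we do not classify all minimax priors of the form (1); in particular, Student priors with $\nu>3$ remain undecided in high dimensions.

## Supplementary material

The letters $c$ and $C$ denote positive constants that may change from line to line.

### S.1 Proof of Theorem 2.1

Suppose that $\sup R\le p(1+T^{-2})$ for some $T>1$. Draw $\theta\sim N\{0,(T^2-1)I_p\}$, so that $Y\sim N(0,T^2I_p)$. The average risk of $\hat\theta$ is then
$$
p(1-T^{-2})+E\|\nabla\log m(Y)+Y/T^2\|^2 .
$$
The triangle inequality and exchangeability give $E\{\partial_p\log m(Y)\}^2\le6/T^2$.

For $y'\in\mathbb R^{p-1}$ put $\Psi(y')=m(y',0)/m(y',T)$. The density of $Y_p$ is at least $\phi(1)/T$ on $[0,T]$, so the Cauchy–Schwarz inequality gives
$$
E\{\log\Psi(Y')\}^2\le6/\phi(1)<25. \tag{S.1}
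$$
We contradict (S.1) for each fixed $p$ with some $T$, and then for all large $p$ with a single $T$. Together these prove the theorem.

We use three facts.

- For all $\tau$ and $y$, $|y|\,m_\tau(y)\le1$.
- For each $K$, $\omega_K(T):=\inf_{\tau\le KT}Tm_\tau(0)\to\infty$ as $T\to\infty$. This follows by monotone convergence from $E(1/\lambda)=\infty$.
- For $T\ge1$ and $\tau\in[T,2T]$, $Tm_\tau(Tz)\ge ce^{-Cz^2}$, with constants depending only on $F$. To see this, restrict $\lambda$ to a compact subinterval of $(0,\infty)$ of positive mass.

If $H$ has bounded support, then $\Psi\ge\omega_1(T)$ for large $T$ and all $p$, and we are done. Assume from now on that the support is unbounded.

*Fixed $p$.* Let $h_j=H([2^j,2^{j+1}))$. There are arbitrarily large $j$ with $h_j=\max_{i\ge j}h_i>0$. For such a $j$, take $T=2^j$ and $y'\in[T,2T]^{p-1}$. Split the integral defining $m(y',T)$ into three parts.

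- The part with $\tau<T$ is at most $m(y',0)/\omega_1(T)$.
- The part with $\tau\ge T$ and $\tau\lambda_p\le1$ is at most $e^{-T^2/4}m(y',0)$.
- For the rest, use $T\phi_{1+t^2}(T)\le C\min(t/T,T/t)$, valid for $t>1$. This bounds it by
$$
CT^{-p}h_j\,E\sum_{i\ge0}\min\{2^i\lambda,(2^i\lambda)^{-1}\}\le CT^{-p}h_j .
$$

Also $m(y',0)\ge c^{p-1}T^{-p}h_j\,\omega_2(T)$. Hence $\Psi\to\infty$ uniformly on $[T,2T]^{p-1}$ along these values of $T$. The probability of this cube does not depend on $T$, which contradicts (S.1).

*Large $p$.* Put $Z=|Y_1|/T$. For $\tau>KT$,
$$
|Y_1|\,m_\tau(Y_1)\le B_K(Z):=\int\min\{1,Z/(K\lambda)\}\,F(d\lambda).
$$
By monotone convergence, $E\log B_K(Z)\to-\infty$ as $K\to\infty$. Fix $K\ge2$, not depending on $T$, such that $E\log B_K(Z)<E\log(cZe^{-CZ^2})$.

If $H([T,2T])>0$, the law of large numbers now gives $P(\tau\le KT\mid Y')\to1$ almost surely as $p\to\infty$. Moreover
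$$
\Psi(Y')\ge\omega_K(T)\,P(\tau\le KT\mid Y').
$$
Choose such a $T$ with $\omega_K(T)>2e^6$. Then (S.1) fails for all large $p$. ∎

### S.2 Proof of Theorem 2.2

We may assume $\gamma\le2$. For $y\in(0,\infty)^p$, the substitution $\tau=Tv$ gives
$$
f_T(y):=T^{p+1}m(Ty)=\frac2\pi\int_0^\infty\prod_iE\phi_{T^{-2}+v^2\lambda^2}(y_i)\,\frac{dv}{T^{-2}+v^2}.
$$
Since $\phi_a(y_i)\le C_y\min(a,1)$, the product is at most $C\{T^{-2p}+\min(v^{p\gamma},1)\}$. The first term contributes $O(T^{1-2p})$ to the integral, and the second is integrable against $v^{-2}dv$. By dominated convergence, $f_T\to(2/\pi)m_\infty$ pointwise.

As functions of $(y_1^2,\dots,y_p^2)$, the $f_T$ are Laplace transforms of positive measures. By Vitali's theorem, all their derivatives converge locally uniformly. Thus $T^2\mathcal Dm(Ty)=\mathcal Df_T(y)\to\mathcal Dm_\infty(y)$ locally uniformly.

Insert this in (3). The event that some noise coordinate exceeds $T\min_i|\theta_i|/2$ in modulus contributes an exponentially small amount, because $|\mathcal Dm|\le2p+2\|y\|^2$. This proves the limit.

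Finally, apply (4) to $m_\infty$ at $\theta=(1,\dots,1)$, drop the variances, and put $r=1/\tau$. This shows that $\mathcal Dm_\infty(\theta)$ is at least a positive multiple of the integral in (5). ∎

### S.3 One coordinate under the slash prior

In this section $y$ is a scalar, and constants are absolute unless a subscript indicates otherwise. Put
$$
x=y^2,\qquad\tau=\sinh u,\qquad\beta=\tanh u,\qquad\varepsilon=1-\beta,\qquad\xi=\varepsilon x/2 .
$$
By continuity we may assume $x>0$. Primes denote derivatives in $u$, and $\tau\partial_\tau=\beta\partial_u$.

We have $m_\tau(y)=\tau\int_\tau^\infty\phi_{1+v^2}(y)v^{-2}dv$. Hence $\ell=\log m_\tau(y)$ satisfies
$$
\beta\ell'=1-\rho,\qquad\rho=\phi_{1+\tau^2}(y)/m_\tau(y). \tag{S.2}
$$
In terms of $t=1-\kappa$,
$$
m_\tau(y)=\frac\tau2\,\phi(y)\int_{\beta^2}^1t^{-3/2}e^{tx/2}\,dt. \tag{S.3}
$$
The integrand is proportional to the posterior density of $t$ given $(y,\tau)$. Let $w$ be the mean of this density.

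Let $I_j=\int_{\beta^2}^1(t-\beta^2)^jt^{-3/2}dt$, and let $E_j$ be expectation under the normalized integrand. These laws increase stochastically with $j$. With $Q=1+4\beta+5\beta^2$, direct integration gives
$$
I_0=\frac{2\varepsilon}\beta,\quad I_1=2\varepsilon^2,\quad I_2=\frac{2\varepsilon^3(1+3\beta)}3,\quad I_3=\frac{2\varepsilon^4Q}5,\quad I_4=\frac{2\varepsilon^5(5+25\beta+47\beta^2+35\beta^3)}{35}.
$$
Define $\mu_j$ by $E_jt=\beta+\varepsilon\mu_j$, so that $I_{j+1}/I_j=\varepsilon(\beta+\mu_j)$. The $\mu_j$ increase and are less than one, and
$$
\mu_0=0,\qquad\mu_1=\frac13,\qquad\mu_2=\frac{3+7\beta}{5(1+3\beta)}\ge\frac12,\qquad\mu_3=\frac{5+18\beta+19\beta^2}{7Q}.
$$

Put
$$
a_j=\frac{I_j(x/2)^j}{I_0\,j!},\qquad A_k=\sum_{j\ge k}a_j,\qquad A=A_1,\qquad b=\frac A{1+A},\qquad d=\frac{\sum_{j\ge1}\mu_ja_j}{1+A}.
$$
Expanding $e^{(t-\beta^2)x/2}$ in (S.3) shows that the posterior of $t$ is the mixture of the laws $E_j$ with weights $a_j/(1+A)$. It also gives
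$$
\rho=\frac{1+\beta}{1+A},\qquad z:=1+\ell'=\frac{(1+\beta)b}\beta,\qquad w=\beta+\varepsilon d,\qquad\frac b3\le d\le b. \tag{S.4}
$$
The coefficients satisfy
$$
a_1=\beta\xi,\qquad\frac{a_{j+1}}{a_j}=\frac{\xi(\beta+\mu_j)}{j+1}. \tag{S.5}
$$
Consequently
$$
a_2\ge\tfrac23a_1^2,\qquad a_3\ge\tfrac12a_1a_2,\qquad3\beta(e^{\xi/3}-1)\le A\le\tfrac12\beta(e^{2\xi}-1). \tag{S.6}
$$

**Lemma S.1.** *There is $c_0\in(0,1)$ such that, for all $y$ and $\tau$,*
$$
\mathcal Dm_\tau(y)\le\varepsilon\{(2-c_0)\ell'-c_0/2\}.
$$

*Proof.* Differentiating the normal mixture gives, with expectations conditional on $(y,\tau)$,
$$
\beta\ell'=E\{(1-\kappa)(\kappa x-1)\},\qquad\mathcal Dm_\tau=2(xE\kappa^2-E\kappa)-x(E\kappa)^2 .
$$
Eliminating $E\kappa^2$ yields
$$
\mathcal Dm_\tau=2\varepsilon\ell'-D,\qquad D=2z-x(1-w^2).
$$
It suffices to show that $D\ge0$ always, and that $D\ge c\,\varepsilon z$ when $z\ge1/2$. These two statements give $D\ge c_0\varepsilon(z-1/2)$, which is the lemma.

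*Step 1: a formula for $D$.* For $j\ge1$, integration by parts gives
$$
I_jE_j(3/t-1)=2jI_{j-1}E_{j-1}(1-t).
$$
Define $\alpha_j$ by $E_j(3/t-1)=(2/\beta)(1-\varepsilon\alpha_j)$. The $\alpha_j$ increase, and
$$
\alpha_1=0,\qquad\alpha_2=\frac1{1+3\beta},\qquad\alpha_3=\frac{1+3\beta}Q .
$$
With $\bar\alpha=\sum_{j\ge1}\alpha_ja_j/A$, the same identity gives
$$
x(1-w)=\frac{\sum_{j\ge1}a_jE_j(3/t-1)}{1+A}=\frac{2b}\beta(1-\varepsilon\bar\alpha). \tag{S.7}
$$
Therefore
$$
D=\frac{2\varepsilon z}{1+\beta}\,B,\qquad B=(1+\beta)\bar\alpha-d+\varepsilon\bar\alpha d=\frac G{A(1+A)}+\varepsilon\bar\alpha d,
$$
where, writing $\gamma_j=(1+\beta)\alpha_j$,
$$
G=\sum_{j\ge1}\gamma_ja_j+A\sum_{j\ge1}(\gamma_j-\mu_j)a_j .
$$

*Step 2: the coefficients.* The explicit values give
$$
\gamma_2\ge\frac12,\qquad\gamma_3\ge\frac45,\qquad\gamma_2-\mu_2=\frac{2\varepsilon}{5(1+3\beta)}\ge0,\qquad\gamma_3-\mu_3=\frac{2+10\beta+2\beta^2}{7Q}\ge\frac15 .
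$$
We claim that $\gamma_j-\mu_j\ge\beta/5$ for all $j\ge3$. Indeed, $\gamma_j-\mu_j-\beta/5=E_jf(t)$, where
$$
f(t)=\varepsilon^{-1}\bigl[(1+\beta)\{1-\tfrac\beta2(3/t-1)\}-t+\beta\bigr]-\beta/5 .
$$
The function $f$ is concave and $f(1)=4\beta/5>0$. So there is $t_0\in[\beta^2,1)$ such that $f\le0$ to the left of $t_0$ and $f\ge0$ to its right. Hence $I_jE_jf\ge(t_0-\beta^2)^{j-3}I_3E_3f\ge0$, as claimed.

*Step 3: a lower bound for $G$.* By Step 2,
$$
G\ge\tfrac12a_2+\tfrac45A_3+A\bigl(-\tfrac13a_1+\tfrac15a_3+\tfrac15\beta A_4\bigr).
$$
Substitute $A=a_1+a_2+a_3+A_4$ and use $a_1a_2\le2a_3$. This gives
$$
G\ge\Bigl(\frac{a_2}2-\frac{a_1^2}3\Bigr)+a_3\Bigl(\frac2{15}-\frac{2a_1}{15}+\frac{a_2}5\Bigr)+A_4\Bigl(\frac45-\frac{a_1}3+\frac{a_3}5\Bigr)+\frac{a_3^2+\beta AA_4}5 .
$$
By (S.6), the first bracket is non-negative. The second is at least $\frac2{15}(1-a_1+a_1^2)\ge\frac1{10}$. The third is at least $\frac45-\frac13a_1+\frac1{15}a_1^3>\frac12$. Also $a_3^2+A_3A_4\ge A_3^2/2$. Thus
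$$
G\ge(A_3+\beta A_3^2)/10,
$$
and in particular $D\ge0$.

If $z\ge1/2$, then $A\ge\beta/4$, so (S.6) gives $\xi\ge1/5$. By (S.5) we then have $A_3\ge cA$, and hence $\bar\alpha\ge c$. It follows that
$$
B\ge c\{(1+\beta A)/(1+A)+\varepsilon b\}=c(1-b+\beta b+\varepsilon b)=c .\qquad∎
$$

**Lemma S.2.** *The curvature $J=-\ell''$ is non-negative, $w$ increases in $u$, and*
$$
x\,w'^2\le\begin{cases}C\varepsilon J,&\beta\ge1/2,\\ C\{J^{1/2}+J+J\log(1+z)\},&\beta\le1/2.\end{cases}
$$

*Proof.* We have $\rho'=\rho[\beta\{(1-\beta^2)x-1\}-\ell']$. Differentiating (S.2) therefore gives $J=\ell'^2-1+\rho(1-\beta^2)x$. By (S.4),
$$
J=\frac{(1+\beta)N}{\beta^2(1+A)^2},\qquad N=\varepsilon A^2+2\beta^2a_1+2\beta(1+\beta)a_1A-2\beta(A-a_1).
$$
For $j\ge1$, the ratio in (S.5) is at most $\xi(1+\beta)/3$. Hence $\beta(A-a_1)\le(1+\beta)a_1A/3$, and
$$
N\ge\varepsilon A^2+2\beta^2a_1+(2\beta-\tfrac23)(1+\beta)a_1A .
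$$
So $N\ge a_1/2$ when $\beta\ge1/2$. Since $a_1\le A$, we also get $N\ge A^2/3$ when $\beta\le1/2$.

The posterior density of $t$ depends on $u$ only through its lower endpoint. Differentiating gives $w'=\rho(w-\beta^2)/\beta\ge0$, and so
$$
x\,w'^2=\frac{2\xi\varepsilon(1+\beta)^2(\beta+d)^2}{\beta^2(1+A)^2}.
$$
For $\beta\ge1/2$ this is at most $64\varepsilon J$.

For $\beta\le1/2$ it is at most $C\xi(1+b^2/\beta^2)/(1+A)^2$, while $b^2/\beta^2\le3J$. For the first term, $a_1\le A$ gives $\xi/(1+A)\le b/\beta\le(3J)^{1/2}$. For the second, (S.6) gives
$$
\xi\le3\log(1+A/\beta)\le3\log(1+A)+3\log(1+z).\qquad∎
$$

**Lemma S.3.** *For each $\delta>0$,*
$$
x(1-w)^2\le(2+\delta)\log(1+z)+C_\delta .
$$

*Proof.* It suffices to take $\delta\le1/4$ and obtain the factor $2/(1-2\delta)$. If $\beta\ge\delta$, then (S.7) gives $x(1-w)\le2/\delta$. Assume now that $\beta<\delta$.

Suppose first that $A\le1$. Restricting the integral for $A$ to $t\ge1-\delta$ gives
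$$
A\ge\tfrac12\beta\delta\{e^{(1-2\delta)x/2}-1\}.
$$
Since $A/\beta\le2z$, we obtain $(1-2\delta)x\le2\log(1+4z/\delta)$, which is enough.

Suppose next that $A>1$, so that $z\ge1/(2\beta)$. Splitting (S.3) at $t=1/2$ shows that
$$
c\beta/(1+x)\le m_\tau(y)\le C/(1+x)\qquad(\beta\le1/2). \tag{S.8}
$$
By Jensen's inequality,
$$
e^{(1-\delta)x(1-w)/2}\le E\{e^{(1-\delta)\kappa x/2}\mid y,\tau\}=\frac{m_\tau(\delta^{1/2}y)}{m_\tau(y)}\le\frac C{\delta\beta}\le\frac{2Cz}\delta .\qquad∎
$$

### S.4 Proofs of Theorem 4.1 and Corollary 4.1

Attach the index $i$ to quantities evaluated at $y_i$, and put $L=\sum_i\ell_i$.

First let $\eta=1$. The posterior density of $u$ is then proportional to $e^{L(u)}\operatorname{sech}u$ on $(0,\infty)$. Its negative logarithm has second derivative $\sum_iJ_i+1-\beta^2>0$.

Integrate by parts. The boundary terms vanish at infinity and are negative at zero, so
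$$
E(L'\mid y)\le E(\beta\mid y)\le1,\qquad E(\varepsilon L'\mid y)\le E\{\varepsilon(1+2\beta)\mid y\}\le3E(\varepsilon\mid y). \tag{S.9}
$$

We use the inequality of Brascamp and Lieb (1976): for a density $e^{-W}$ on an interval with $W''>0$, every $C^1$ function $f$ of finite variance satisfies $\operatorname{var}f\le E(f'^2/W'')$. Since $\partial_{y_i}\log m_\tau(y_i)=-y_i(1-w_i)$, the second sum in (4) is at most $E(V\mid y)$, where
$$
V=\frac{\sum_ix_iw_i'^2}{\sum_iJ_i+1-\beta^2}.
$$
Put $Z=\sum_iz_i=p+L'\ge0$. Apply Lemma S.2 together with $\sum_iJ_i^{1/2}\le(p\sum_iJ_i)^{1/2}$, noting that $\varepsilon\ge1/2$ when $\beta\le1/2$. In both ranges of $\beta$ this gives
$$
V\le C\varepsilon\{p^{1/2}+\log(1+Z)\}\le C_1\varepsilon(p^{1/2}+p^{-1/2}Z)=C_1\varepsilon(2p^{1/2}+p^{-1/2}L').
$$
Combining (4), Lemma S.1 and (S.9),
$$
\begin{aligned}
\mathcal Dm(y)&\le E\bigl[\varepsilon\{(2-c_0+C_1p^{-1/2})L'-c_0p/2+2C_1p^{1/2}\}\mid y\bigr]\\
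&\le-(c_0p/2-Cp^{1/2})\,E(\varepsilon\mid y).
\end{aligned}
$$
Since $2\varepsilon\ge1-\beta^2=(1+\tau^2)^{-1}$, this is the stated bound for large $p$.

For general $\eta$, the posterior density of $u$ is multiplied by $\{\eta^2(1-\beta^2)+\beta^2\}^{-1}$ and renormalized. This factor is bounded above and below and has a bounded logarithmic derivative, uniformly for $\eta$ in compact sets. Hence $E(\varepsilon L'\mid y)\le CE(\varepsilon\mid y)$. Because $\operatorname{var}f=\min_aE(f-a)^2$, the variance bound also persists up to a constant factor. The same conclusion follows.

By (3), $R(\theta)<p$ for every $\theta$. The Bayes risk is therefore finite, and $\hat\theta$ is the unique Bayes rule, so it is admissible. ∎

For the corollary, George et al. (2006) prove that the Bayes predictive density is minimax if, for every $v\in[\tilde v/(1+\tilde v),1]$, the marginal density of a $N(\theta,vI_p)$ observation is finite and has a superharmonic square root. After rescaling, that marginal is $m$ with $\eta$ replaced by $\eta v^{-1/2}$. Theorem 4.1 applies uniformly in $v$. ∎

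### S.5 Proof of Theorem 4.2

By (S.9), $\sum_iE(z_i\mid y)\le p+1$. Lemma S.3 and Jensen's inequality give
$$
\sum_{i\in S}(\hat\theta_i-y_i)^2\le\sum_{i\in S}E\{x_i(1-w_i)^2\mid y\}\le(2+\delta)\,s\log\Bigl(1+\frac{p+1}s\Bigr)+C_\delta s .
$$
This proves (i).

For (ii), let $S$ be a set of size $s$ containing the support of $\theta$. Combine (i) with
$$
(\hat\theta_i-\theta_i)^2\le(1+\delta)(\hat\theta_i-y_i)^2+(1+\delta^{-1})(y_i-\theta_i)^2 .
$$
As $\delta$ is arbitrary, the coordinates in $S$ satisfy the required bound. It remains to show that $\sum_{i\notin S}E_\theta\hat\theta_i^2\le Cs$.

*Two one-dimensional estimates.* Let $E_0$ denote expectation under $y\sim N(0,1)$. Put
$$
\chi(u)=\int(1-\rho)^2m_\tau\,dy,\qquad\psi(u)=u\{\log(1/u)\}^{-1/2}.
$$
We claim that for $u\le1/2$,
$$
\chi(u)\ge c\,\psi(u),\qquad E_0(xw^2)\le C\psi(u). \tag{S.10}
$$
By (S.4) and (S.6), $\rho\le1/2$ when $x\ge12\log(1+1/\beta)$. Integrating the lower bound in (S.8) over this region proves the first claim.

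For the second, note that $w\le\beta+\min(1,A)$ and
$$
A\le\beta\int_0^1t^{-3/2}(e^{tx/2}-1)\,dt\le\frac{C\beta e^{x/2}}{1+x}.
$$
Let $\zeta\ge2$ solve $\beta e^{\zeta^2/2}=\zeta^2$, so that $\zeta^2\asymp\log(1/\beta)$. Splitting the expectation at $|y|=\zeta$ gives
$$
E_0(xw^2)\le C\bigl(\beta^2+\beta^2\zeta^{-3}e^{\zeta^2/2}+\zeta e^{-\zeta^2/2}\bigr)\le C\beta/\zeta .
$$
This proves (S.10).

*The posterior tail of $u$.* Under the density $\phi_{1+\tau^2}$ we have $E(1/\rho)=1$. Under that density, therefore, $E(1-\rho)=-\chi$ and $E(1-\rho)^2\le2\chi$. Since $|1-\rho|\le1$, we also have $\chi\le1$. As $1-\rho$ increases with $|y|$, stochastic ordering and the inequality $e^a\le1+a+a^2$ for $|a|\le1$ give
$$
E_0\,e^{(1-\rho)/4}\le1-\chi/8. \tag{S.11}
$$

On $[r,\infty)$, the logarithmic derivative of the posterior density of $u$ is at most $L'(r)$. Shifting by $r$ gives $P(u>2r\mid y)\le e^{rL'(r)}$. By (S.2) and $r\ge\tanh r$,
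$$
P(u>2r\mid y)\le\min\Bigl[1,\ \exp\Bigl\{\tfrac14\sum_{k=1}^p\bigl(1-\rho_k(r)\bigr)\Bigr\}\Bigr]. \tag{S.12}
$$

*Summation.* Put $u_j=2^{-j}$. Since $w_i$ increases in $u$,
$$
\hat\theta_i^2\le x_iP(u>u_1\mid y)+\sum_{j\ge1}x_iw_i(u_j)^2\,P(u>u_{j+1}\mid y).
$$
Fix $i\notin S$. In (S.12), bound $1-\rho_k$ by one for $k\in S\cup\{i\}$. The remaining coordinates are independent standard normal variables, independent of $y_i$, so (S.11) applies to each of them. Together with (S.10), this gives
$$
\sum_{i\notin S}E_\theta\hat\theta_i^2\le p\min(1,e^{s-cp})+C\sum_{j\ge1}p\,\psi(u_j)\min\{1,e^{s-cp\psi(u_j)}\}.
$$
The first term is $O(s)$. The ratios $\psi(u_{j+1})/\psi(u_j)$ lie in $[1/3,1/2]$. So the terms with $cp\psi(u_j)\le2s$ sum to $O(s)$, and the others sum to $O(1)$. ∎

## References

Angers, J.-F. and Berger, J. O. (1991). Robust hierarchical Bayes estimation of exchangeable means. *Canad. J. Statist.* 19, 39–56.

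Bhadra, A., Datta, J., Polson, N. G. and Willard, B. (2016). Default Bayesian analysis with global-local shrinkage priors. *Biometrika* 103, 955–969.

Bhagwat, P., Strawderman, W. E. and George, E. I. (2026). Proper Bayes minimax multiple shrinkage estimation. arXiv:2607.23717.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22, 366–389.

Carvalho, C. M., Polson, N. G. and Scott, J. G. (2010). The horseshoe estimator for sparse signals. *Biometrika* 97, 465–480.

Donoho, D. L., Johnstone, I. M., Hoch, J. C. and Stern, A. S. (1992). Maximum entropy and the nearly black object. *J. R. Statist. Soc. B* 54, 41–81.

Efron, B. and Morris, C. (1972). Limiting the risk of Bayes and empirical Bayes estimators, Part II. *J. Am. Statist. Assoc.* 67, 130–139.

Fourdrinier, D., Strawderman, W. E. and Wells, M. T. (1998). On the construction of Bayes minimax estimators. *Ann. Statist.* 26, 660–671.

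George, E. I. (1986). Minimax multiple shrinkage estimation. *Ann. Statist.* 14, 188–205.

George, E. I., Liang, F. and Xu, X. (2006). Improved minimax predictive densities under Kullback–Leibler loss. *Ann. Statist.* 34, 78–91.

Ghosh, P. and Chakrabarti, A. (2017). Asymptotic optimality of one-group shrinkage priors in sparse high-dimensional problems. *Bayesian Anal.* 12, 1133–1161.

James, W. and Stein, C. (1961). Estimation with quadratic loss. *Proc. 4th Berkeley Symp.* 1, 361–379.

Johnstone, I. M. and Silverman, B. W. (2004). Needles and straw in haystacks. *Ann. Statist.* 32, 1594–1649.

Maruyama, Y. and Matsuda, T. (2024). Minimaxity under the half-Cauchy prior. arXiv preprint.

Polson, N. G. and Scott, J. G. (2012). On the half-Cauchy prior for a global scale parameter. *Bayesian Anal.* 7, 887–902.

Rogers, W. H. and Tukey, J. W. (1972). Understanding some long-tailed symmetrical distributions. *Statist. Neerlandica* 26, 211–226.

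Song, Q. (2020). Bayesian shrinkage towards sharp minimaxity. *Electron. J. Statist.* 14, 2714–2741.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* 9, 1135–1151.

Strawderman, W. E. (1971). Proper Bayes minimax estimators of the multivariate normal mean. *Ann. Math. Statist.* 42, 385–388.

van der Pas, S., Kleijn, B. and van der Vaart, A. (2014). The horseshoe estimator: posterior concentration around nearly black vectors. *Electron. J. Statist.* 8, 2585–2618.

van der Pas, S., Szabó, B. and van der Vaart, A. (2017). Adaptive posterior contraction rates for the horseshoe. *Electron. J. Statist.* 11, 3196–3225.

Zhou, H. H. and Hwang, J. T. G. (2005). Minimax estimation with thresholding and its application to wavelet analysis. *Ann. Statist.* 33, 101–125.
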